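\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\s}{\mathbb S}
\newcommand{\ii}{\mathrm i}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cK}{\mathcal K}
\newcommand{\cH}{\mathcal H}
\newcommand{\cB}{\mathcal B}
\newcommand{\cA}{\mathcal A}
\newcommand{\sN}{\mathsf N}
\newcommand{\jb}[1]{\langle #1\rangle}
\allowdisplaybreaks

\begin{document}
\title{Price's law on spherically symmetric, stationary spacetimes\\ under optimal assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
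We determine the late-time behaviour of scalar waves, at every angular frequency $\ell$, on the spherically symmetric, stationary, asymptotically flat spacetimes studied by Angelopoulos, Aretakis and Gajic. No Morawetz estimate is assumed. We prove Price's law $\tau^{-2\ell-3}$, with a leading term that is valid from the horizon to null infinity, as soon as the metric coefficient satisfies $D=1-2M/r+o(1/r)$ with $2\ell+1$ derivatives. This number of derivatives is optimal. For a single angular mode nothing else is needed. For the sum of all modes of frequency at least $\ell$, the law holds if and only if there are no stably trapped null geodesics. We also obtain exact asymptotics for the energy flux, and decay rates without $\epsilon$ loss for slowly decaying data.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Late-time tails for the wave equation: Overview}

We study the equation $\square_g\psi=0$ for metrics of the form
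\begin{equation}\label{metric}
g=-D(r)\,du^2-2\,du\,dr+r^2g_{\s^2}.
\end{equation}
Price \cite{Pri} predicted that on Schwarzschild, where $D=1-2M/r$, the part $\psi_{\geq\ell}$ of a solution with angular frequencies at least $\ell$ decays like $\tau^{-2\ell-3}$ at fixed $r$. The coefficient was computed formally in \cite{Lea,CLSY}. Early rigorous upper bounds include \cite{DSS,Tat,MTT}.

Angelopoulos, Aretakis and Gajic \cite{AAG1} treated general functions $D=1-2M/r+O_3(r^{-1-\beta})$ with $\beta>0$, taking energy boundedness and a Morawetz estimate as hypotheses. For data with vanishing Newman--Penrose constant, they proved the rates $\tau^{-5+\epsilon}$ for the energy, $\tau^{-3+\epsilon}$ for $\psi$ and $\tau^{-2+\epsilon}$ for $r\psi$. The closest later results are the following.
\begin{itemize}
\item The $\tau^{-3}$ tail was found in \cite{AAG2} under the same type of hypotheses. Aretakis \cite{Are} extended this to spherically symmetric data with arbitrary power decay, again assuming a Morawetz estimate.
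\item Hintz \cite{Hin} found the $\tau^{-3}$ tail without symmetry. He imposes spectral hypotheses and a remainder $O(r^{-2})$ with all derivatives. For upper bounds at fractional orders of asymptotic flatness see \cite{MW}.
\item For $\ell\geq1$, the rate $\tau^{-2\ell-3}$ was proved on Schwarzschild in \cite{Hin}. Precise asymptotics on sub-extremal Reissner--Nordstr\"om were obtained in \cite{AAG3}.
\item Luk and Oh \cite{LO} gave a general theory, which covers higher modes and dynamical backgrounds; see also \cite{GK}. It takes weak decay of the solution as an input and uses expansions of the metric in powers of $1/r$ and $\log r$.
\end{itemize}
To our knowledge, two questions remained open for the class \eqref{metric}. Which of these spacetimes obey Price's law? How much must be known about $D$ at infinity for a given $\ell$? This paper answers both.

\subsection{Sketch of the method}

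We work with one spherical harmonic of degree $L$ at a time and keep all constants polynomial in $L$.

In the far-away region we compare with flat space in weighted $L^\infty$ norms, in the manner of John \cite{John}. Following Klainerman \cite{Kla}, we commute with the scaling and conformal vector fields. Each commutation costs one derivative of $D$.

In place of the $r^p$-hierarchies of \cite{AAG1,AAG3} we use a hierarchy of Darboux transformations (see \cite{Dei}). Each step lowers $L$ by one and uses two time derivatives of the solution, but it loses no derivative of $D$. For $L=\ell$ the hierarchy always ends at the same potential $2Mr^{-3}+o(r^{-3})$. Its tail, differentiated $2\ell$ times, is Price's tail. The role of the time integrals of \cite{AAG2,AAG3} is played by the inverses of the Darboux operators.

In the near region we bound the resolvent polynomially whenever $D/r^2$ has no well. The proof uses a monotone energy density, a classical device in one-dimensional scattering (compare \cite{Dat}). Christianson \cite{Chr} proved a related resolvent dichotomy for warped products with Gevrey-type regularity and finitely many trapped components. We need neither restriction.

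The two regions are joined by a Riccati equation for the truncated resolvent, related to the gluing identities of Vodev \cite{Vod}. It transfers the tail to the near region with no loss of decay.

\subsection{Summary of the main results}

The spacetimes have either a non-degenerate event horizon or a regular centre. The level sets of the time function $\tau$ cross the horizon and are outgoing null cones for $r\geq R$; see Section \ref{sec:prelim}. Let $T$ be the stationary Killing field, let $\Omega^k$ denote products of rotations, and put $W=D/r^2$. We use two conditions:
\begin{itemize}
\item[(A$_k$)] $D=1-2M/r+o_k(r^{-1})$ for some $M\in\R$.
\item[(W)] There are no radii $r_1<r_2<r_3$ with $W(r_2)<\min\{W(r_1),W(r_3)\}$.
\end{itemize}
Since $W$ is the effective potential for null geodesics, (W) expresses the absence of stable trapping. It allows any number of arbitrarily degenerate photon spheres.

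Throughout the paper we fix integers $\ell,j\geq0$ and write
\[
n=2\ell+j.
\]
Fix $\tau_0\geq1$. A \emph{forward solution} is a smooth function $\psi$ that vanishes for $\tau\leq0$ and for which $f=-r\square_g\psi$ vanishes for $\tau\geq\tau_0$. Any solution of an initial value problem becomes a forward solution after a cut-off in time and a time translation. Compactly supported data on a spacelike Cauchy hypersurface give an $f$ with bounded support. With $\partial_r$ taken at fixed $u$, set
\[
\|f\|_{a,N}=\sum_{m+|k|\leq N}\Big(\sup_{r\leq R}|T^m\Omega^kf|+\sum_{i\leq n+1}\sup_{r\geq R}r^{1+a}|(r\partial_r)^iT^m\Omega^kf|\Big).
\]

\subsubsection{Decay statements}

\begin{theorem}[Pointwise decay]\label{thm:decay}
Assume \emph{(A$_{2\ell+j+1}$)} and \emph{(W)}, and let $0<a\leq\ell+2$. There are constants $C,N$ such that every forward solution satisfies, for $\tau\geq\tau_0$ and all $r$,
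\[
|T^j\psi_{\geq\ell}|\leq C\|f\|_{a,N}\,\frac{\jb r^{\ell}}{(\tau+r)^{\ell+1}\,\tau^{a+j}}.
\]
\end{theorem}

Let $w_\ell(r)Y_{\ell m}$ be the regular static solution with $w_\ell/r^\ell\to1$ as $r\to\infty$. Let $f_\ell$ be the projection of $f$ to frequency $\ell$, and define, for $\vartheta\in\s^2$,
\[
Q_\ell(\vartheta)=\iint r\,w_\ell\,f_\ell\,dr\,d\tau,\qquad c_\ell=\frac{4(-2)^\ell\,\ell!}{(2\ell+1)!!}.
\]
For data on $\{t=0\}$ with compact support away from the horizon, $Q_\ell=\int r^2D^{-1}w_\ell\,T\psi_\ell|_{t=0}\,dr$. This is generically non-zero.

\begin{theorem}[Price's law]\label{thm:price}
Assume \emph{(A$_{2\ell+j+1}$)} and \emph{(W)}. Suppose that $f$ has bounded support or, more generally, that $\|f\|_{a,N}<\infty$ for some $a>\ell+2$ and a sufficiently large $N$. Then, as $\tau\to\infty$, uniformly in $r$ and $\vartheta$,
\[
T^j\psi_{\geq\ell}=c_\ell M\,Q_\ell\,w_\ell(r)\,T^{j+1}\Big(\frac1{\tau^{\ell+1}(\tau+2r)^{\ell+1}}\Big)+o\Big(\frac{\jb r^\ell}{(\tau+r)^{\ell+1}\,\tau^{\ell+2+j}}\Big).
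\]
Here and in Theorem \ref{thm:decay}, condition \emph{(W)} can be dropped if $\psi$ is supported on finitely many angular frequencies. The constants then depend on those frequencies.
\end{theorem}

For $\ell=j=0$ this gives $\psi\sim-8MQ_0\tau^{-3}$ at fixed $r$ and $r\psi\sim-2MQ_0\tau^{-2}$ at null infinity, as in \cite{AAG2}. The only asymptotic information used in that case is $rD-r\to-2M$ and $r^2D'\to2M$. Theorems \ref{thm:decay} and \ref{thm:price} are proved in Section \ref{sec:point}.

Let $E[\psi](\tau)$ be the non-degenerate energy flux through a level set of $\tau$. It is taken with respect to a $T$-invariant timelike vector field that equals $T$ for $r\geq R$.

\begin{theorem}[Energy decay]\label{thm:energy}
Under the hypotheses of Theorem \ref{thm:decay} with $j+1$ in place of $j$,
\[
E[T^j\psi_{\geq\ell}](\tau)\leq C\|f\|_{a,N}^2\,\tau^{-2a-2j-1}\qquad(\tau\geq\tau_0).
\]
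Under the hypotheses of Theorem \ref{thm:price} with $j+1$ in place of $j$,
\[
\lim_{\tau\to\infty}\tau^{2\ell+2j+5}E[T^j\psi_{\geq\ell}](\tau)=\frac{M^2\|Q_\ell\|^2_{L^2(\s^2)}}{2\ell+2j+5}\Big(\frac{2\,(\ell+j+2)!}{(2\ell+1)!!}\Big)^2.
\]
\end{theorem}

The proof is given in Section \ref{sec:energy}.

\subsubsection{Sharpness of the assumptions}

\begin{theorem}[Necessity of (W)]\label{thm:well}
Assume \emph{(A$_1$)} and suppose that \emph{(W)} fails. Then there are a solution $\psi=\psi_{\geq\ell}$ with smooth, compactly supported data and a compact set $I\times\s^2$ such that
\[
\|\psi(t)\|_{L^2(I\times\s^2)}\geq e^{-C\sqrt{\log t}}\quad\text{for all large }t.
\]
Hence, under \emph{(A$_{2\ell+1}$)}, Price's law for $\psi_{\geq\ell}$ holds for all such data if and only if \emph{(W)} holds.
\end{theorem}

That stable trapping obstructs decay is well known \cite{HS,Keir}, and we use the standard quasimode argument. The new half of the equivalence is sufficiency.

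\begin{theorem}[Optimality of the number of derivatives]\label{thm:counter}
Let $M>0$ and let $\Theta(r)\geq1$ be any non-decreasing, unbounded function. There is a black hole metric \eqref{metric} that satisfies \emph{(W)} and
\[
|\partial_r^i(D-1+2M/r)|\leq C_i\,\Theta(r)\,r^{-2\ell-j-2}\quad\text{for all }i\geq0,
\]
with the following property. For some solution $\psi=\psi_\ell$ with smooth, compactly supported data, $t^{2\ell+3+j}T^j\psi$ is unbounded on a compact range of $r$.
\end{theorem}

If $\Theta\leq\jb r^{1/2}$, these metrics satisfy (A$_{2\ell+j}$), and they violate (A$_{2\ell+j+1}$) only in the top derivative, by an arbitrarily slowly growing factor. For $\ell\geq2$ they also satisfy $D=1-2M/r+O_3(r^{-3/2})$. So the asymptotic assumption of \cite{AAG1}, together with (W), yields Price's law for $\ell=0$ and $\ell=1$ and for no other $\ell$. Both theorems are proved in Section \ref{sec:sharp}.

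\subsection{Application to data with a non-trivial radiation field}

The Morawetz hypothesis of \cite{AAG1} implies (W), by Theorem \ref{thm:well}. The asymptotic assumption made there implies (A$_3$). The following consequence of Theorem \ref{thm:decay} treats the two kinds of data considered in that paper.

\begin{corollary}\label{cor:NP}
Assume \emph{(A$_{j+2}$)} and \emph{(W)}. Let $\psi$ be a smooth solution on $\{\tau\geq0\}$. Suppose that, for $0\leq u\leq1$ and some $1\leq a\leq2$,
\[
\partial_r(r\psi)=\mathfrak I(u,\vartheta)\,r^{-2}+O_{j+1}(r^{-1-a}),
\]
where $\mathfrak I$ is smooth and the remainder bound persists under $T$ and $\Omega$. Then $|T^j\psi|\leq C(\tau+r)^{-1}\tau^{-1-j}$ for $\tau\geq1$. If the Newman--Penrose constant $\int_{\s^2}\mathfrak I$ vanishes, then $|T^j\psi|\leq C(\tau+r)^{-1}\tau^{-a-j}$.
\end{corollary}

\begin{remark}
We make no attempt to optimise $N$, and we need more $T$ and $\Omega$ derivatives of the data than \cite{AAG1} does. Degenerate horizons are not treated.
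\end{remark}

\subsection{Outline}

Section \ref{sec:prelim} fixes the setting. Sections \ref{sec:comm} and \ref{sec:hier} analyse the far-away region, and Section \ref{sec:near} analyses the near region. The decay statements follow in Sections \ref{sec:point} and \ref{sec:energy}. Section \ref{sec:sharp} contains the counterexamples.

\section{Preliminaries}\label{sec:prelim}

\subsection{Assumptions on the geometry}

The function $D$ is smooth on $[r_{\min},\infty)$ and positive for $r>r_{\min}$. There are two cases.
\begin{itemize}
\item \emph{Black hole:} $r_{\min}=r_+>0$ and $D(r_+)=0<D'(r_+)$. The spacetime includes the future event horizon.
\item \emph{Regular centre:} $r_{\min}=0$ and $g$ is smooth at $r=0$, so that $D=1+O(r^2)$.
\end{itemize}
Define the tortoise coordinate $x$ by $dr/dx=D$. It ranges over $\R$ in the first case and over $(0,\infty)$ in the second. Put $t=u+x$ and $v=t+x$, so that $T=\partial_t=\partial_u+\partial_v$ in null coordinates.

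The function $\tau$ is smooth and spherically symmetric, with $T\tau=1$ and $\tau=u$ for $r\geq R$. Its level sets are spacelike for $r<R$. Fixed time translations do not affect our statements, and we perform them freely. Solutions may be complex-valued.

\subsection{Spherical decomposition}

Let $\phi$ be the coefficient of a spherical harmonic of degree $L$ in $r\psi$. Denote the corresponding coefficient of $f$ again by $f$, and put $\lambda=L(L+1)$. Then
\begin{equation}\label{mode}
(T^2+H)\phi=Df,\qquad H=-\partial_x^2+V,\qquad V=\lambda W+DD'/r.
\end{equation}
Here $D'=dD/dr$; on other functions of one variable a prime denotes $d/dx$. We take the Friedrichs extension of $H$. It is non-negative because
\[
\jb{H\phi,\phi}=\int r^2\big(|(\phi/r)'|^2+\lambda W|\phi/r|^2\big)\,dx.
\]

\subsection{Notational conventions}

We write $F=O_k(r^{-p})$, respectively $F=o_k(r^{-p})$, if for every $i\leq k$ the function $r^{p+i}\partial_r^iF$ is bounded, respectively tends to zero, as $r\to\infty$. We put $s_+=\max\{s,0\}$.

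Constants in $\lesssim$ do not depend on $L$. The letter $N$ denotes a large integer that is independent of $L$ and may change from line to line. In Section \ref{sec:hier} we introduce a radius $X\geq\jb L$, and then $A\preceq B$ means $A\lesssim X^NB$.

\section{Commutator estimates for small potentials}\label{sec:comm}

In this section $x>0$. We write $G_q$ for the forward solution operator of $T^2+H_q$, where $H_q$ is the Friedrichs extension of $-\partial_x^2+\lambda x^{-2}+q(x)$.

\subsection{The flat propagator}

Projecting Kirchhoff's formula to degree $L$ gives
\begin{equation}\label{G0}
G_0F(u,v)=\frac14\iint_{u'<u<v'<v}P_L(z)F(u',v')\,du'dv',\qquad z=1-\frac{2(u-u')(v-v')}{(v-u)(v'-u')}.
\end{equation}
Here $P_L$ is the Legendre polynomial and $|z|\leq1$. We put $y=(v'-u')/2$.

Let $Y=2\partial_v$ be the $x$-derivative at fixed $u$. For a weight $\mu$, let $\cO_m(\mu)$ be the Banach space of $C^m$ functions that vanish for $u\leq1$ and satisfy
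\[
|(uT)^i(xY)^{i'}\phi|\leq C\mu\qquad\text{for }i+i'\leq m.
\]
Thus $T$ maps $\cO_{m+1}(\mu)$ to $\cO_m(\mu/u)$. We set $\mu_p=xv^{-1}u^{-p}$.

\begin{lemma}\label{lm:G0}
Suppose that one of the following holds:
\begin{itemize}
\item[\emph{(a)}] $F\in\cO_m(v^{-1-\kappa}u^{s-1})$ with $\kappa>0$ and $s\neq0$, and $p=\kappa-s_+$;
\item[\emph{(b)}] $F\in\cO_m(\jb x^{-5/2}\mu_p)$ and $F$ is supported in $\{u\geq v/4\}$.
\end{itemize}
Then $G_0F\in\cO_m(\mu_p)$ with a constant independent of $L$, and $G_0F\in\cO_{m+1}(u^{-p})$ with a constant $\lesssim\jb L^2$. If the bounds in \emph{(a)} hold with $o(\cdot)$ as $v\to\infty$, then the conclusions hold with $o(\cdot)$ as $u\to\infty$.
\end{lemma}

\begin{proof}
Let $S=u\partial_u+v\partial_v$ and $K=u^2\partial_u+v^2\partial_v$. Then
\[
S=uT+xY,\quad K=u^2T+(u+v)xY,\quad uT=\frac{(u+v)S-K}v,\quad xY=\frac{K-uS}v.
\]
So $\phi\in\cO_m(\mu)$ if and only if every word of length at most $m$ in $S$ and $K$, applied to $\phi$, is $O(v^{\#}\mu)$. Here $\#$ counts the letters $K$.

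The quantity $z$, the domain in \eqref{G0} and the measure $y^{-2}du'dv'$ are invariant under simultaneous M\"obius transformations of $u,v,u',v'$. Hence
\[
SG_0=G_0(S+2),\qquad KG_0=G_0(K+2u+2v).
\]
Since $v'\leq v$ in \eqref{G0}, it suffices to treat $m=0$.

We have $|P_L|\leq1$, $|P_L'|\leq\lambda$, $|\partial_vz|\leq x^{-1}$ and $|\partial_uz|\leq x^{-1}+y^{-1}$. On differentiating \eqref{G0}, we see that the claims follow from these bounds on the domain of integration and its sides:
\[
\iint|F|\lesssim\mu_p,\qquad\int_{v'=v}|F|\lesssim v^{-1}u^{-p},\qquad\iint\frac{|F|}y+\int_{u'=u}|F|+\int_{v'=u}|F|\lesssim u^{-p-1}.
\]
In case (a), use $\int_1^uu'^{s-1}du'\lesssim u^{s_+}$ and $\int_u^vv'^{-1-\kappa}dv'\lesssim\mu_\kappa$. For the integral of $|F|/y$, note that $y\gtrsim v'$ when $u'\leq u/2$. The region $u'\geq u/2$ contributes at most a constant times
\[
u^{s-1}\int_u^\infty v'^{-1-\kappa}\log\frac{v'-u/2}{v'-u}\,dv'\lesssim u^{s-1-\kappa}.
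\]
In case (b), both $u'$ and $v'$ lie in $[u/4,4u]$, so $|F|\lesssim u^{-p-1}y\jb y^{-5/2}$. The bounds follow because $y\jb y^{-5/2}$ is integrable and $\iint\jb y^{-5/2}\lesssim1$.

The last assertion holds because $v'\geq u$.
\end{proof}

\subsection{The basic decay estimate}

Put $\|q\|_m=\sum_{i\leq m}\sup\jb x^{5/2}|(x\partial_x)^iq|$. We call $q$ \emph{$\epsilon$-small} if $q=q_s+q_r$, where the smoother part $q_s$ and the rougher part $q_r$ satisfy
\[
\|q_s\|_{n+1}+\|q_r\|_n\leq\epsilon,\qquad\|\jb x^{1/2}q_r\|_n\lesssim1,\qquad q_r=o_n(x^{-3}).
\]
Let $U$ be the solution of $H_qU=0$ that is regular at $x=0$ and satisfies $U/x^{L+1}\to1$ at infinity. We write $\jb{U,F}=\iint UF\,dx\,dt$.

\begin{proposition}\label{prop:basic}
Let $-n-2<p\leq2$, and let $q$ be $\epsilon$-small with $\epsilon\leq\epsilon_0(n,p)$. Let $F$ vanish for $u\leq1$, with $T^iF$ bounded on bounded sets for $i\leq n+2$. Suppose that $G_0F$ has norm at most one in $\cO_{n+1}(\mu_p)\cap\cO_{n+2}(u^{-p})$, and let $\phi=G_qF$.
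\begin{itemize}
\item[\emph{(i)}] If $p\leq1$, then $|T^{n+2}\phi|\lesssim\jb L^4u^{-p-n-2}$. If $p=1$ and $F$ has bounded support, then $T^{n+2}\phi=o(u^{-n-3})$.
\item[\emph{(ii)}] If $L=0$ and $q=2Mx^{-3}+o_n(x^{-3})$, then $\phi\in\cO_n(\mu_p)$. If also $p=2$ and $F$ has bounded support, then
\[
T^n\phi=4M\jb{U,F}\,U\,T^{n+1}(uv)^{-1}+o(\mu_{n+2}).
\]
\end{itemize}
The remainders are uniform in $v$ as $u\to\infty$.
\end{proposition}

\begin{proof}
Let $\chi=\chi(u/v)$ be smooth, equal to $1$ for $u\leq v/4$ and to $0$ for $u\geq v/2$. Put $\sN\phi=G_0((1-\chi)q\phi)$. Duhamel's formula reads
\begin{equation}\label{duh}
(1+\sN)\phi=G_0F-G_0(\chi q\phi).
\end{equation}
Let $|p'|\leq n+3$. By Lemma \ref{lm:G0}(b) and its proof, $\sN$ has norm $O(\epsilon)$ on $\cO_n(\mu_{p'})$ and on the $L^\infty$ spaces with weights $\mu_{p'}$ and $u^{-p'}$. The same is true on $L^\infty(\{v\leq v_0\})$ for every $v_0$. So $1+\sN$ is injective on locally bounded functions, and its inverse preserves the weighted bounds. The inverse also preserves their $o(\cdot)$ versions: $\sN\phi(u,v)$ only involves $u'\geq u/4$, so $\sN$ contracts the weighted $\limsup$ as $u\to\infty$.

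Suppose that $p\leq3/2$ and $\phi\in\cO_n(\mu_p)$. Then $\chi q\phi\in\cO_n(v^{-5/2}u^{-p})$. Lemma \ref{lm:G0}(a) applies with $\kappa=3/2$ and $s=1-p$ (or $s=1/4$ if $p=1$), and it gives an exponent at least $p$. So the Duhamel series converges in $\cO_n(\mu_p)$. Applying the lemma once more to $G_0(q\phi)$, we obtain
\begin{equation}\label{apriori}
\phi\in\cO_n(\mu_p)\cap\cO_{n+1}(u^{-p})\qquad(p\leq3/2),
\end{equation}
with norm $\lesssim\jb L^2$. The energy estimate shows that $T^m\phi$ is locally bounded for $m\leq n+2$. By \eqref{duh},
\begin{equation}\label{duhT}
(1+\sN)T^m\phi=T^mG_0F-T^mG_0(\chi q\phi)+G_0E_m,\qquad E_m=\sum_{i=1}^m\binom miq\,T^i\chi\,T^{m-i}\phi.
\end{equation}
The term $E_m$ is supported in $\{v/4\leq u\leq v/2\}$.

\smallskip
(i) Take $m=n+2$. We estimate the right-hand side of \eqref{duhT} using \eqref{apriori} and Lemma \ref{lm:G0}(a).
\begin{itemize}
\item The term $T^mG_0F$ is $O(u^{-p-m})$. It vanishes for large $u$ if $F$ has bounded support.
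\item We have $\chi q_s\phi\in\cO_{n+1}(v^{-5/2}u^{-p+1/4})$. Hence $G_0(\chi q_s\phi)\in\cO_{n+2}(u^{-p-1/4})$, and $T^mG_0(\chi q_s\phi)=O(u^{-p-m-1/4})$.
\item We have $T(\chi q_r\phi)=q_rT(\chi\phi)\in\cO_n(v^{-3}u^{-p-1})$. With $\kappa=2$ and $s=-p$ (or $s=1/2$ if $p=0$) we get $G_0T(\chi q_r\phi)\in\cO_{n+1}(u^{-p-1})$. Hence $T^mG_0(\chi q_r\phi)=O(u^{-p-m})$. This is $o(u^{-p-m})$ because $q_r=o_n(x^{-3})$.
\item We have $E_m=O(v^{-5/2-p-m})$. With $s=1$ we get $G_0E_m=O(u^{-p-m-1/2})$.
\end{itemize}
Inverting $1+\sN$ proves (i).

\smallskip
(ii) For $p\leq3/2$ the first claim is \eqref{apriori}. For $p>3/2$, use \eqref{apriori} with exponent $3/2$. It gives $\chi q\phi\in\cO_n(v^{-3}u^{-3/2})$, so $G_0(\chi q\phi)\in\cO_n(\mu_2)$. Then \eqref{duh} yields $\phi\in\cO_n(\mu_p)$.

Now let $p=2$ and let $F$ have bounded support. Integrating $4\partial_u\partial_v\phi=-q\phi$ in $u$ shows that $\phi=\Phi(u)+o_n(1)$ as $v\to\infty$ at fixed $u$, for some function $\Phi$. The function $\bar\phi=\int\phi\,dt$ is bounded, vanishes at $x=0$, tends to $\int\Phi\,du$ as $x\to\infty$, and solves $H_q\bar\phi=\int F\,dt$. Green's identity gives
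\[
\int\Phi\,du=\jb{U,F}=:Q.
\]

We use \eqref{duhT} with $m=n$. Since $E_n=O(v^{-n-5})$, we have $G_0E_n=O(\mu_{n+3})$. Write $T^n=\partial_v^n+\partial_u\sum_{i<n}T^i\partial_v^{n-1-i}$ and recall that $P_0=1$. The $\partial_u$ term integrates to a boundary term at $u'=u$, which is again $O(\mu_{n+3})$. Therefore
\[
T^nG_0(\chi q\phi)=\frac14\int_u^v\!\!\int_1^u\partial_v^n(\chi q\phi)\,du'dv'+O(\mu_{n+3}).
\]
The integrand is $O(v'^{-n-3}u'^{-2})$. For fixed $u'$ it equals $16M\Phi(u')\,\partial_{v'}^nv'^{-3}+o(v'^{-n-3})$. By dominated convergence,
\[
(1+\sN)T^n\phi=-4MQ\,T^n\!\int_u^vv'^{-3}dv'+o(\mu_{n+2})=4MQ\,x\,T^{n+1}(uv)^{-1}+o(\mu_{n+2}).
\]

It remains to check that, with $\Psi=T^{n+1}(uv)^{-1}$ restricted to $u\geq1$,
\begin{equation}\label{renorm}
\sN(U\Psi)=(x-U)\Psi+o(\mu_{n+2}).
\end{equation}
On each range $0<x\leq x_1$, this follows by dominated convergence from the static equation
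\[
x-U=\int_0^\infty\min(x,y)\,qU\,dy=\frac14\int_u^v\!\!\int_{-\infty}^u(qU)(y)\,du'dv'.
\]
For $x\geq x_1$, use $|qU|\lesssim\jb y^{-3/2}$. It gives $|x-U|\lesssim x^{1/2}$ and
\[
|\sN(U\Psi)|\lesssim\int_u^vv'^{-n-3}\jb{v'-u}^{-1/2}dv'\lesssim(x_1^{-1/2}+u^{-1/2})\,\mu_{n+2}.
\]
As $x_1$ is arbitrary, \eqref{renorm} holds. Inverting $1+\sN$ completes the proof.
\end{proof}

\section{The hierarchy of Darboux transformations}\label{sec:hier}

From now until Section \ref{sec:sharp} we assume (A$_{n+1}$) and $L\geq\ell$.

\subsection{Lowering the angular frequency}

\begin{lemma}\label{lm:darboux}
Let $L\geq1$, and let $q$ be $\epsilon$-small with $L^{n+2}\epsilon$ sufficiently small. There is a function $\alpha=L/x+b$ such that the operator $A=\partial_x+\alpha$ satisfies
\[
A^*A=H_q,\qquad AA^*=-\partial_x^2+L(L-1)x^{-2}+\check q,
\]
where $\check q$ is $O(L^{n+2}\epsilon)$-small. Put $\gamma=x^{-L}\exp\int_x^\infty b$ and define, at fixed $t$,
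\[
JF=\gamma^{-1}\int_x^\infty\gamma F\,dy,\qquad Ig=\gamma\int_0^x\gamma^{-1}g\,dy.
\]
Let $\phi$ and $\check\phi$ be the forward solutions of $(T^2+A^*A)\phi=F$ and $(T^2+AA^*)\check\phi=JF$. Then
\begin{equation}\label{step}
\phi=I(JF-T^2\check\phi).
\end{equation}
For $0\leq e\leq L$, $s\neq0$ and $p>1$ we have the mapping properties
\begin{align}
J&:\cO_{n+1}\big((x/v)^ev^{-1-a}u^{s-1}\big)\to\cO_{n+1}\big((x/v)^ev^{-1-a}u^{s_+}\big),\label{J}\\
I&:\cO_0\big((x/v)^eu^{-p}\big)\to\cO_0\big((x/v)^{e+1}u^{1-p}\big).\label{I}
\end{align}
For fixed $e,s,p,a$, their norms are polynomial in $L$. The map \eqref{I} also preserves $o(\cdot)$ bounds as $u\to\infty$. Finally, the normalised static solutions of the two operators are related by $AU=(2L+1)\check U$, and $\jb{U,F}=(2L+1)\jb{\check U,JF}$.
\end{lemma}

\begin{proof}
The equation $A^*A=H_q$ is equivalent to $b'=2Lb/x+b^2-q$. We solve it in the form
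\[
b(x)=\int_x^\infty(x/y)^{2L}(q-b^2)\,dy.
\]
Since $\int_x^\infty(x/y)^2\jb y^{-5/2}dy\lesssim x\jb x^{-5/2}$, the contraction principle gives a solution with $\|b/x\|_0\lesssim\epsilon$. The differential equation then gives $\|b/x\|_{n+1}\lesssim L^{n+1}\epsilon$. We have $\check q=4Lb/x+2b^2-q$, so we may take $\check q_r=-q_r$ and $\check q_s=4Lb/x+2b^2-q_s$. Note that $\gamma$ is comparable to $x^{-L}$, uniformly in $L$.

By Hardy's inequality, $A$ is closed on $H^1_0(0,\infty)$, and its adjoint is $-\partial_x+\alpha$ on the same domain. So $A^*A$ and $AA^*$ are the Friedrichs extensions, and $A^*$ intertwines their propagators. As $A^*JF=F$, we get $\phi=A^*\check\phi$ and $A\phi=JF-T^2\check\phi$. The kernel of $A=\gamma\partial_x\gamma^{-1}$ is spanned by $\gamma$, which is not square integrable at $0$. This proves \eqref{step}.

For \eqref{J}, use the coordinates $(u,x)$, in which $uT=u\partial_u$ and $xY=x\partial_x$. Then
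\[
JF(u,x)=u\int_0^1\frac{\gamma(y)}{\gamma(x)}\,F\big((1-\theta)u,y\big)\,d\theta,\qquad y=x+\theta u.
\]
Applying $u\partial_u$ or $x\partial_x$ produces the same weighted derivatives of $F$ and $\gamma$. The coefficients are polynomials in the bounded quantities $x/y$ and $\theta u/y$. Moreover, $\gamma(y)/\gamma(x)\lesssim(x/y)^e$, and $v$ is comparable to $t$ along the path of integration. This gives \eqref{J}.

For \eqref{I}, use $\gamma(x)/\gamma(y)\lesssim1$ for $y\leq x$, together with
\[
\int_0^x(y/t)^e(t-y)^{-p}dy\lesssim(x/t)^{e+1}u^{1-p}.
\]
The $o(\cdot)$ version holds because $t-y\geq u$.

Finally, $\check U=1/\gamma$ and $U=(2L+1)\gamma\int_0^x\gamma^{-2}$. The last identity of the lemma follows from $F=A^*JF$.
\end{proof}

\subsection{The far-away model}

Let $\zeta(x)=\zeta_0(x/X)$ be a smooth cut-off that equals $0$ for $x\leq X$ and $1$ for $x\geq2X$. Define $q=q_s+q_r$ by
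\[
q_s=\zeta(2x)\big(\lambda(W-x^{-2})+2Mx^{-3}\big),\qquad q_r=\zeta(2x)\big(DD'/r-2Mx^{-3}\big).
\]
Then $H_q=H$ for $x\geq X$. We write $H_+=H_q$ and $G_+=G_q$.

Condition (A$_{n+1}$) gives $r-x=O_{n+2}(x^{1/3})$. Hence $W-x^{-2}=O_{n+1}(x^{-8/3})$ and $q_r=o_n(x^{-3})$. Thus $q$ is $O(\jb L^2X^{-1/6})$-small.

We always take $X\geq X_L=(C_0\jb L)^{N_0}$. The constants $C_0,N_0$ are chosen so large that $\{x\geq X\}\subset\{r\geq R\}$, that $X\geq\tau_0+10$, and that Lemma \ref{lm:darboux} and Proposition \ref{prop:basic} remain applicable through $\min\{L,\ell+1\}$ successive steps. A superscript $(d)$ refers to the objects obtained after $d$ steps.

\begin{lemma}\label{lm:end}
If $L=\ell$, then $q^{(\ell)}=2Mx^{-3}+o_n(x^{-3})$.
\end{lemma}

\begin{proof}
Let $V_i$ be the full potential at angular frequency $i=\ell-d$. We claim that
\[
V_i=i(i+1)r^{-2}+\beta_ir^{-3}+o_n(r^{-3})
\]
for some constants $\beta_i$. This holds for $i=\ell$ by \eqref{mode}, with $\beta_0=2M$ if $\ell=0$.

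Suppose it holds for some $i\geq1$. Put $\alpha_0=i/r+c/r^2$, where $(2i+2)c=\beta_i+2Mi$. Since $\partial_x=D\partial_r$, we have $\alpha_0^2-\alpha_0'=V_i+o_n(r^{-3})$. Also $\alpha^2-\alpha'=V_i$. So $e=\alpha-\alpha_0$ satisfies
\[
e'=(\alpha+\alpha_0)e+o_n(r^{-3}).
\]
Here $e\to0$, and $\alpha+\alpha_0>0$ for large $x$. Integrating from infinity gives $e=o(r^{-2})$, and the equation then gives $e=o_{n+1}(r^{-2})$. Therefore $V_{i-1}=2\alpha^2-V_i$ has the required form, with
\[
\beta_{i-1}=4ic-\beta_i=(2i-2)c+2Mi.
\]
For $i=1$ this gives $\beta_0=2M$, whatever the value of $c$.
\end{proof}

\begin{proposition}\label{prop:pulse}
Let $0<a\leq\ell+2$. Let $F$ be supported in $\{1\leq u\leq3X,\ x\geq1\}$, and let $T^iF$ have norm at most one in $\cO_{n+1}(v^{-1-a})$ for $i\leq n+2$. Then
\[
|T^jG_+F|\preceq(x/v)^{\ell+1}u^{-a-j}.
\]
If $F$ has bounded support, then, uniformly as $u\to\infty$,
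\begin{equation}\label{model}
T^jG_+F=\delta_{L\ell}\,c_\ell M\jb{U,F}\,U\,T^{j+1}(uv)^{-\ell-1}+o\big((x/v)^{\ell+1}u^{-\ell-2-j}\big).
\end{equation}
\end{proposition}

\begin{proof}
We take $\bar d=\ell+1$ steps if $L>\ell$, and $\bar d=\ell$ steps if $L=\ell$. All norms below are $\preceq1$.

The support condition gives $F\in\cO_{n+1}((x/v)^{\ell+1}v^{-1-a}u^{-2})$. By \eqref{J},
\begin{equation}\label{Fd}
F^{(d)}\in\cO_{n+1}\big((x/v)^{\ell+1-d}v^{-1-a}u^{d-1}\big),\qquad1\leq d\leq\bar d.
\end{equation}
By Lemma \ref{lm:G0}(a), the source $F^{(\bar d)}$ satisfies the hypothesis of Proposition \ref{prop:basic} with $p=a-\bar d$. We claim that
\begin{equation}\label{down}
|T^{2d+j}\phi^{(d)}|\preceq(x/v)^{\ell+1-d}u^{-a-j-d},\qquad0\leq d\leq\bar d.
\end{equation}
For $d=\bar d$ this is Proposition \ref{prop:basic}(i) if $L>\ell$. If $L=\ell$, it is Proposition \ref{prop:basic}(ii) combined with Lemma \ref{lm:end}. For $d\geq1$, formula \eqref{step} gives
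\[
T^{2d-2+j}\phi^{(d-1)}=I\big(T^{2d-2+j}F^{(d)}-T^{2d+j}\phi^{(d)}\big).
\]
By \eqref{Fd}, the first term in brackets obeys the bound in \eqref{down}. So \eqref{I} passes from $d$ to $d-1$. The case $d=0$ is the stated estimate.

Now let $F$ have bounded support, and take $a=\ell+2$. Every $F^{(d)}$ then has bounded support. If $L>\ell$, the same induction with $o(\cdot)$ proves \eqref{model}.

Let $L=\ell$, and write $i=\ell-d$, $U_i=U^{(d)}$ and $m=2d+j$. A direct computation gives
\[
(2i+1+x\partial_x)(uv)^{-i-1}=\frac1{2i}T^2(uv)^{-i}\qquad(i\geq1).
\]
We also have $AU_i=(2i+1)U_{i-1}$. The ratio $(U_i-xU_{i-1})/x^{i+1}$ is bounded and tends to $0$ as $x\to\infty$, and
\[
|\partial_xT^{m+1}(uv)^{-i-1}|\lesssim xv^{-i-2}u^{-i-m-3}.
\]
Together these facts give
\[
A\big(U_i\,T^{m+1}(uv)^{-i-1}\big)=\frac1{2i}U_{i-1}\,T^{m+3}(uv)^{-i}+o\big((x/v)^iu^{-i-m-3}\big).
\]
Start from Proposition \ref{prop:basic}(ii), which is the case $i=0$, and apply \eqref{step} and \eqref{I}. By induction on $i$,
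\[
T^m\phi^{(d)}=4M(-2)^i\,i!\,\jb{U_0,F^{(\ell)}}\,U_i\,T^{m+1}(uv)^{-i-1}+o\big((x/v)^{i+1}u^{-i-m-2}\big).
\]
Since $\jb{U,F}=(2\ell+1)!!\,\jb{U_0,F^{(\ell)}}$, the case $i=\ell$ is \eqref{model}.
\end{proof}

The proposition also holds with any smaller integer in place of $j$. We next allow sources that themselves have a tail.

\begin{proposition}\label{prop:super}
Let $0<a\leq\ell+2$, and let $F$ be supported in $\{t\geq0,\ X\leq x\leq2X\}$. Suppose that
\[
\|T^{i+m}F(t)\|_{L^2}\leq\delta(t)\jb t^{-\ell-1-a-i}\qquad(i\leq j,\ m\leq N),
\]
where $\delta\leq1$ is non-increasing. Then
\[
|T^jG_+F|\preceq(x/v)^{\ell+1}\jb u^{-a-j}\qquad\text{for }x\geq X,\ t\geq0.
\]
If $a=\ell+2$, then \eqref{model} holds for $x\geq X$ with the additional error $O(\delta(u/4)\,u^{-2\ell-3-j})$.
\end{proposition}

\begin{proof}
First suppose that $F$ is supported in $0\leq t\leq2$, and let $\phi=G_+F$. Let $\eta(t)$ rise from $0$ to $1$ on $[2,3]$. Then $\eta\phi=G_+\widetilde F$, where $\widetilde F=2(T\eta)T\phi+(T^2\eta)\phi$ is supported in $[2,3]\times[X-3,2X+3]$.

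The energy estimate bounds the $T$-derivatives of $\phi$ for $t\leq3$. The equation then bounds $n+1$ further $x$-derivatives of $\widetilde F$. All these bounds are $\preceq1$. Moreover $\jb{U,\widetilde F}=\jb{U,F}$, because $(1-\eta)\phi$ has bounded support. After a time translation by $3X$, Proposition \ref{prop:pulse} applies with $a=\ell+2$.

In general, consider a point with $u=u_0\geq8$. Split $F$ by a cut-off $\theta(t/u_0)$ into an early part, supported in $t\leq u_0/2$, and a late part, supported in $t\geq u_0/4$. Decompose both parts into pieces supported in time intervals $[k,k+2]$.

The $k$-th early piece contributes $\preceq\jb k^{-\ell-1-a}(x/v)^{\ell+1}u_0^{-\ell-2-j}$. This is summable in $k$. When $a=\ell+2$, dominated convergence gives \eqref{model} for the early part.

For the late part, let $T^j$ fall on the source. The resulting source has size $\lesssim\delta(u_0/4)u_0^{-\ell-1-a-j}$. Applying the bound with $j=0$ to each piece gives a total contribution
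\[
\preceq\delta(u_0/4)\,u_0^{-\ell-1-a-j}\sum_k\jb{u_0-k}^{-2}.
\]
This suffices, since $u_0^{-1}\lesssim x/v$. For $u_0\leq8$, treat all of $F$ in the same way as the late part.
\end{proof}

\section{Estimates in the near region}\label{sec:near}

Let $\cB=\{x\leq2X\}$, $\cH^0=L^2(\cB,dr)$ and $\cH^1=H^1(\cB,dr)$. In the black hole case, choose a smooth function $h(x)$ with $0\leq h'\leq1$, with $h=0$ for $x\geq0$, and with $h'=1$ for $x\leq-1$. In the other case put $h=0$. The time function $t_*=t+h$ is regular at the horizon.

For $\operatorname{Im}\sigma>0$ define
\[
\widetilde{\cR}(\sigma)=e^{\ii\sigma h}(H-\sigma^2)^{-1}e^{-\ii\sigma h},\qquad\cR(\sigma)f=\big(\widetilde{\cR}(\sigma)Df\big)\big|_{\cB}\quad(f\in\cH^0).
\]
Suppose the source $f$ in \eqref{mode} is supported in $\cB$. Then the transforms $\hat\phi=\int e^{\ii\sigma t_*}\phi\,dt_*$ and $\hat f$ satisfy $\hat\phi=\cR\hat f$ on $\cB$.

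We use the following facts from the theory of Jost solutions \cite[Chapters 4 and 5]{Yaf}. They apply because $H\geq0$, and because $V\in L^1(\R)$, respectively $V-\lambda x^{-2}\in L^1(0,\infty)$.
\begin{itemize}
\item The kernel of $(H-\sigma^2)^{-1}$ extends continuously to $\{\operatorname{Im}\sigma\geq0,\ \sigma\neq0\}$. For real $\sigma$ it yields the outgoing solution.
\item For $|\sigma|\geq\delta>0$, this kernel is bounded by $C_{L,\delta}\,e^{-\operatorname{Im}\sigma\,|x-y|}$.
\end{itemize}
In particular, for fixed $L$ and $X$, the operator $\cR$ is bounded on $\cH^0$ uniformly in $|\sigma|\geq\delta$.

\subsection{Resolvent bounds}

Below, $\|\cR\|$ denotes the norm from $\cH^0$ to $\cH^1$.

\begin{lemma}\label{lm:res}
\emph{(a)} We have $\|\cR(\sigma)\|\preceq\jb\sigma^N(1+\|\cR(\sigma)\|_{\cH^0\to\cH^0})$.

\emph{(b)} We have $\|\cR(\ii\epsilon)\|\preceq1$ for all sufficiently small $\epsilon>0$.

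\emph{(c)} If \emph{(W)} holds, then $\|\cR(\sigma)\|\preceq(|\sigma|+|\sigma|^{-1})^N$ for real $\sigma\neq0$.
\end{lemma}

\begin{proof}
(a) Away from the horizon this is the usual elliptic estimate. Near a regular centre it uses that $V$ is bounded below. For $x\leq-1$ in the black hole case, the function $\tilde\phi=\cR f$ satisfies
\[
\tilde\phi'(x)=\int_{-\infty}^xe^{2\ii\sigma(x-y)}(V\tilde\phi-Df)\,dy.
\]
Hence $|\partial_r\tilde\phi|\lesssim(r-r_+)^{-1}\int_{r_+}^r(\jb L^2|\tilde\phi|+|f|)\,dr$. Hardy's inequality concludes the proof of (a).

For the remaining parts put $g=e^{-\ii\sigma h}Df$, $\phi=(H-\sigma^2)^{-1}g$ and $\psi=\phi/r$. Primes denote $x$-derivatives.

(b) The quantity $\mathcal E=\int r^2|\psi'|^2dx$ satisfies
\[
\mathcal E\leq\int|g||\phi|\,dx,\qquad|\phi|^2\leq r^2\mathcal E\int_x^\infty r^{-2}dy\lesssim\jb x\,\mathcal E.
\]
Since $|g|\leq D|f|$, it follows that
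\begin{equation}\label{zero}
|\phi|\preceq\jb x^{1/2}\|f\|_{\cH^0}.
\end{equation}
At the horizon, $D$ decays exponentially in $x$. So $e^{\epsilon|h|}\jb x^{1/2}$ has norm $\preceq1$ in $\cH^0$ for small $\epsilon$. Now apply (a).

(c) In this part, $\preceq$ may also contain powers of $|\sigma|+|\sigma|^{-1}$. Put
\[
\mathfrak m=\sup_{\cB}|\phi|,\qquad\mathfrak n^2=\|g\|_{L^1}(\mathfrak m+\|g\|_{L^1}).
\]
We show that $\mathfrak m\preceq\mathfrak n$. This gives $\mathfrak m\preceq\|g\|_{L^1}\preceq\|f\|_{\cH^0}$, and (c) then follows from (a).

By (W), there is a point $x_0$ such that $W'\geq0$ to its left and $W'\leq0$ to its right. The set $\{\lambda W>\sigma^2\}$ is an interval $(x_-,x_+)$ with $x_-\leq x_0\leq x_+$ and $|x_\pm|\preceq1$. If this set is empty, put $x_\pm=x_0$. For a regular centre, $x_-=x_0=0$.

Write $\phi\sim\phi_\pm e^{\pm\ii\sigma x}$ as $x\to\pm\infty$, with $\phi_-=0$ for a regular centre. The imaginary part of Green's identity gives
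\[
|\sigma|(|\phi_+|^2+|\phi_-|^2)\leq\mathfrak n^2.
\]
Choose $x_1\geq\max\{2X,x_+\}$ with $x_1\preceq1$ and $\int_{x_1}^\infty|V|\leq|\sigma|/2$. The Volterra equation for the Jost solution gives $|\phi(x_1)|+|\phi'(x_1)|\preceq\mathfrak n$.

Let $\pi=r^2\psi'$ and $Z=|\pi|^2+r^4(\sigma^2-\lambda W)|\psi|^2$. Since $\pi'=r^2(\lambda W-\sigma^2)\psi-rg$, we have
\begin{align}
Z'&=\big(r^4(\sigma^2-\lambda W)\big)'|\psi|^2-2r\operatorname{Re}(g\bar\pi),\label{right}\\
(r^{-4}Z)'&=-4Dr^{-1}|\psi'|^2-\lambda W'|\psi|^2-2r^{-1}\operatorname{Re}(g\bar\psi').\label{left}
\end{align}

\emph{The region $x_+\leq x\leq x_1$.} Here the first term in \eqref{right} is non-negative. So
\[
|\pi|^2\leq Z\leq Z(x_1)+2\sup|\pi|\int r|g|\,dx,
\]
and hence $|\pi|\preceq\mathfrak n$. Integrating $\psi'=\pi/r^2$ from $x_1$ gives $|\phi|\preceq\mathfrak n$.

\emph{The region $x\leq x_-$, in the black hole case.} Here the first two terms in \eqref{left} are non-positive. Also $r^{-4}Z\to2\sigma^2|\phi_-|^2/r_+^2$ as $x\to-\infty$. The same argument gives $|\psi'|^2\leq r^{-4}Z\preceq\mathfrak n^2$. This bounds $\psi$ where $\lambda W\leq\sigma^2/2$. The rest of the region has length $\preceq1$, so integrating $\psi'$ gives $|\phi|\preceq\mathfrak n$ throughout.

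\emph{The region $x_-<x<x_+$.} If it is non-empty, then $1/r(x_+)\preceq1$. Multiply the equation by $\bar\psi$ and integrate. Since $\lambda W>\sigma^2$, we get
\[
\int_{x_-}^{x_+}r^2|\psi'|^2dx\leq|\pi\psi|(x_-)+|\pi\psi|(x_+)+\mathfrak n^2\preceq\mathfrak n^2.
\]
The term at a regular centre vanishes. Integrating from $x_+$ and using Cauchy--Schwarz gives $|\phi|\preceq\mathfrak n$.
\end{proof}

\subsection{Classes of decaying kernels}

Let $b>1$. A holomorphic operator-valued function $\cA(\sigma)$ belongs to $\cK^b_i$ if, for some $N$,
\[
(1-\ii\sigma)^{-N}\cA(\sigma)=\int e^{\ii\sigma t}k(t)\,dt,\qquad\|\partial_t^mk(t)\|\preceq\jb t^{-b-m}\quad(m\leq i).
\]
Here $k$ is strongly $C^i$ on $\R$ and vanishes for $t\leq0$. We say that $\cA$ has \emph{tail} $\cA_\infty$ if $t^{b+m}\partial_t^m(k-t^{-b}\cA_\infty)\to0$ strongly for all $m\leq i$.

The kernel of $(1-\ii\sigma)^{-N}$ is $e_N(t)=t_+^{N-1}e^{-t}/(N-1)!$. The following rules hold. The first shows that $N$ may always be increased.
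\begin{itemize}
\item[(K1)] The class $\cK^b_i$ is closed under products, and $\cA\cA'$ has tail $\cA_\infty\cA'(0)+\cA(0)\cA'_\infty$ whenever both tails exist. Polynomials in $\sigma$, and elements of $\cK_i^{b'}$ with $b'>b$, belong to $\cK^b_i$ and have tail zero.
\item[(K2)] $\cK_i^{b+1}\subset\cK_{i+1}^b$.
\item[(K3)] $\cA\in\cK_i^{b+1}$ if and only if $\cA$ and $\partial_\sigma\cA$ lie in $\cK_i^b$. In that case $\cA$ has tail $\cA_\infty$ in $\cK_i^{b+1}$ if and only if $\partial_\sigma\cA$ has tail $\ii\cA_\infty$ in $\cK^b_i$.
\end{itemize}
To prove (K1), split the convolution with a cut-off $\theta(s/t)$. All derivatives then fall on the cut-off or on the factor whose argument is comparable to $t$, and dominated convergence gives the tail. Rule (K2) follows from $\partial_t(e_1*k)=k-e_1*k$. Rule (K3) follows because the kernel of $(1-\ii\sigma)^{-N}\partial_\sigma\cA$ is $\ii tk-\ii N\,e_1*k$.

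Let $\cR_+(\sigma):L^2([X,2X])\to H^1([X,2X])$ be the truncation of $(H_+-\sigma^2)^{-1}$. Apply Proposition \ref{prop:super} to $F=e_N(t)f(x)$ and to $T^2F$, noting that $\jb{U,T^2F}=0$. The equation controls two $x$-derivatives. We conclude that
\begin{equation}\label{Rplus}
\cR_+\in\cK_j^{2\ell+3},\quad\text{with tail}\quad f\mapsto\nu\,U\!\int Uf\,dx,\qquad\nu=-(2\ell+2)\,c_\ell M\,\delta_{L\ell}.
\end{equation}

\subsection{The Riccati equation for the resolvent}

Let $\Gamma=[H,\zeta]=-2\zeta'\partial_x-\zeta''$. This operator is antisymmetric and is supported in $[X,2X]$. Let
\[
B(\sigma)=D^{-1}\big(2\sigma(1-h'^2-\zeta^2)-2\ii h'\partial_x-\ii h''\big).
\]
It is supported in $\cB$. Because $D^{-1}\partial_x=\partial_r$, it maps $\cH^1$ to $\cH^0$.

\begin{lemma}\label{lm:riccati}
For $\operatorname{Im}\sigma>0$,
\begin{equation}\label{riccati}
\partial_\sigma\cR=\cR B\cR+(\zeta-\cR D^{-1}\Gamma)\,(\partial_\sigma\cR_+)\,(\zeta D+\Gamma\cR).
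\end{equation}
\end{lemma}

\begin{proof}
The function $\widetilde{\cR}Df$ is the unique solution of $\widetilde H(\sigma)\tilde\phi=Df$ that is regular at $r_{\min}$ and square integrable at infinity. Here
\[
\widetilde H(\sigma)=H+2\ii\sigma h'\partial_x+\ii\sigma h''-\sigma^2(1-h'^2).
\]
Since $-\partial_\sigma\widetilde H=DB+2\sigma\zeta^2$, we have
\[
\partial_\sigma\widetilde{\cR}D=\widetilde{\cR}DB\widetilde{\cR}D+2\sigma(\widetilde{\cR}\zeta)(\zeta\widetilde{\cR}D).
\]
On the support of $\zeta$ we have $\widetilde H=H_+-\sigma^2$. Therefore
\[
\zeta\widetilde{\cR}D=(H_+-\sigma^2)^{-1}(\zeta D+\Gamma\widetilde{\cR}D),\qquad\widetilde{\cR}\zeta=(\zeta-\widetilde{\cR}\Gamma)(H_+-\sigma^2)^{-1}.
\]
Now use $2\sigma(H_+-\sigma^2)^{-2}=\partial_\sigma(H_+-\sigma^2)^{-1}$ and restrict to $\cB$.
\end{proof}

\begin{proposition}\label{prop:near}
Assume \emph{(W)}, or else allow the constants to depend on $L$ and $X$. Then $\cR\in\cK_j^{2\ell+3}$, with tail
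\[
f\mapsto\nu\,rw_\ell\int rw_\ell f\,dr.
\]
If $L=\ell$, then also $rw_\ell=\zeta U-\cR(0)D^{-1}\Gamma U$ on $\cB$.
\end{proposition}

\begin{proof}
\emph{Step 1: bounds up to zero frequency.} By \eqref{Rplus} and \eqref{riccati},
\[
\|\partial_\sigma\cR\|\preceq\jb\sigma^N(1+\|\cR\|)^2.
\]
So $(1+\|\cR\|)^{-1}$ is Lipschitz on $\{|\sigma|\leq1,\ \operatorname{Im}\sigma>0\}$, with a constant $\preceq1$. By Lemma \ref{lm:res}(b), it follows that $\|\cR\|\preceq1$ on a half-disc around $0$ whose radius $\delta$ satisfies $1/\delta\preceq1$.

Outside this half-disc we use the Jost bounds and Lemma \ref{lm:res}(a). They show that, for fixed $L$ and $X$, the function $\cR$ is polynomially bounded on the upper half-plane. By \eqref{riccati} it is $C^1$ up to the real axis. Under (W), Lemma \ref{lm:res}(c) gives $\|\cR(\sigma)\|\preceq\jb\sigma^N$ for all real $\sigma$.

\emph{Step 2: integrable decay.} By \eqref{Rplus} and (K3), we have $\partial_\sigma\cR_+\in\cK_0^2$. Hence $\partial_\sigma\cR_+$ is locally H\"older continuous of exponent $1/2$ on the real axis, with a constant $\preceq\jb\sigma^N$. By \eqref{riccati}, the same is true of $\partial_\sigma\cR$.

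Let $k$ be the inverse Fourier transform of $(1-\ii\sigma)^{-N}\cR$, with $N$ large. It vanishes for $t\leq0$ by Cauchy's theorem. Comparing the Fourier integral for $tk(t)$ with its translate by $\pi/t$ gives $\|tk(t)\|\preceq t^{-1/2}$ for $t\geq1$. Thus $\cR\in\cK_0^{3/2}$.

\emph{Step 3: sharp decay.} Suppose that $\cR\in\cK^b_i$ with $1<b\leq2\ell+2$ and $i\leq j$. By (K1), the right-hand side of \eqref{riccati} lies in $\cK^b_i$. By (K3), $\cR\in\cK_i^{b+1}$. Iterating gives $\cR\in\cK_0^{2\ell+3}$. Alternating this argument with (K2) gives $\cR\in\cK_j^{2\ell+3}$.

\emph{Step 4: the tail.} In $\cK_j^{2\ell+2}$, every factor on the right of \eqref{riccati} has tail zero, except $\partial_\sigma\cR_+$. So, by (K1) and (K3), $\cR$ has the tail
\[
(\zeta-\cR(0)D^{-1}\Gamma)\,(\cR_+)_\infty\,(\zeta D+\Gamma\cR(0)).
\]
This vanishes if $L>\ell$. Let $L=\ell$. The operator $\cR(0)$ is symmetric with respect to $dr$, and $\Gamma$ is antisymmetric. So the tail is $f\mapsto\nu\,\widetilde U\int\widetilde Uf\,dr$, where $\widetilde U=\zeta U-\cR(0)D^{-1}\Gamma U$.

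The function $\widetilde U$ extends to a solution of $H\widetilde U=0$ that is regular at $r_{\min}$. By \eqref{zero}, $\widetilde U=U+O(x^{1/2})$ at infinity. Hence $\widetilde U=rw_\ell$.
\end{proof}

\section{Pointwise decay estimates}\label{sec:point}

\begin{proof}[Proof of Theorem \ref{thm:decay}]
Consider one harmonic of degree $L\geq\ell$, and take $X=X_L$. Let $\mathfrak f$ be the norm $\|\cdot\|_{a,N}$ of its source, without the $\Omega$-derivatives. In what follows, $i\leq j$ and $m$ ranges up to a fixed large integer.

Put $\phi^+=G_+(\zeta Df)$. Proposition \ref{prop:pulse} gives
\[
|T^{i+m}\phi^+|\preceq\mathfrak f\,(x/v)^{\ell+1}\jb u^{-a-i}\qquad(x\geq X).
\]
Using the equation, we deduce that $\|T^{i+m}\Gamma\phi^+\|_{L^2}\preceq\mathfrak f\jb t^{-\ell-1-a-i}$.

The function $\phi-\zeta\phi^+$ solves \eqref{mode} with right-hand side $(1-\zeta^2)Df-\Gamma\phi^+$. This source is supported in $\cB$. Since $1<\ell+1+a\leq2\ell+3$, Proposition \ref{prop:near} and the convolution estimate in (K1) give
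\begin{equation}\label{local}
\|T^{i+m}\phi(t_*)\|_{\cH^1}\preceq\mathfrak f\,\jb{t_*}^{-\ell-1-a-i}.
\end{equation}
This proves the pointwise bound on $\cB$, except near a regular centre. There, for $\tau\geq\tau_0$, the mode $\psi_L$ satisfies a smooth elliptic equation on a ball in $\R^3$, with right-hand side $T^2\psi_L$. The interior $H^2$ estimate, \eqref{local} and Sobolev embedding give the pointwise bound.

For $x\geq2X$ we use the identity
\begin{equation}\label{far}
\zeta\phi=\phi^++G_+(\Gamma\phi).
\end{equation}
By \eqref{local}, Proposition \ref{prop:super} applies to the last term.

So each harmonic satisfies the estimate of the theorem with a constant $\lesssim\jb L^{N_1}\mathfrak f$, for some fixed $N_1$. For $N$ large enough we have $\mathfrak f\lesssim\jb L^{-N_1-3}\|f\|_{a,N}$, and we can sum over all harmonics. Condition (W) was used only to make the constants in Proposition \ref{prop:near} polynomial in $L$. It is therefore not needed for finitely many frequencies.
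\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:price}]
If $\|f\|_{a,N}<\infty$ with $a>\ell+2$, then radial cut-offs of $f$ converge to $f$ in $\|\cdot\|_{\ell+2,N}$. The functional $Q_\ell$ is continuous in that norm. By Theorem \ref{thm:decay} and the summability just shown, it suffices to treat a single harmonic whose source has bounded support. Let $Q=\iint rw_\ell f\,dr\,dt_*$ if $L=\ell$, and $Q=0$ otherwise.

Take any $X\geq X_L$ with $\zeta f=0$. Then $\phi$ is the convolution of the kernel $k$ from Proposition \ref{prop:near} with $(1+T)^Nf$. Hence, in $\cH^1$,
\begin{equation}\label{localasymp}
T^j\phi=c_\ell MQ\,rw_\ell\,T^{j+1}t_*^{-2\ell-2}+o(t_*^{-2\ell-3-j}).
\end{equation}
Near a regular centre, apply the elliptic estimate to the difference between the mode and its leading term. The right-hand side $T^{j+2}\psi_L$ is $o(t^{-2\ell-3-j})$, because the source $T^2f$ has $Q=0$. Since $X$ can be arbitrarily large, the theorem holds on every bounded range of $r$.

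Now keep $X$ fixed. By \eqref{far}, $\phi=G_+(\Gamma\phi)$ for $x\geq2X$. If $L=\ell$, the last assertion of Proposition \ref{prop:near} gives
\[
\jb{U,\Gamma\phi}=\int U\,\Gamma\cR(0)\hat f(0)\,dx=Q.
\]
So Proposition \ref{prop:super} yields \eqref{model}, with $Q$ in place of $\jb{U,F}$ and with an additional error $O(u^{-2\ell-3-j})$. This error is $o((x/v)^{\ell+1}u^{-\ell-2-j})$ as $\min\{u,x\}\to\infty$. In the same limit, $U/(rw_\ell)\to1$ when $L=\ell$, and $v/(\tau+2r)\to1$.

The theorem therefore holds as $\min\{\tau,r\}\to\infty$. Together with the result on bounded ranges of $r$, this gives uniformity in $r$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:NP}]
In Bondi coordinates, with $\phi=r\psi$,
\[
-r\square_g\psi=2\partial_u\partial_r\phi-\partial_r(D\partial_r\phi)+D'r^{-1}\phi-r^{-2}\Delta_{\s^2}\phi.
\]
Let $\eta(\tau)$ rise from $0$ to $1$ on $[0,1]$. The forward solution $\eta\psi$ has $f=2(T\eta)\partial_r\phi$ for $r\geq R$. So Theorem \ref{thm:decay} applies with $\ell=0$ and exponent $1$.

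If $\int_{\s^2}\mathfrak I=0$, solve $-\Delta_{\s^2}\beta=2(T\eta)\mathfrak I$ with $\int_{\s^2}\beta=0$. Subtract $\beta(u,\vartheta)/r$, cut off to large $r$, from $\eta\psi$. This changes nothing for $\tau\geq1$. For large $r$ the new source is
\[
2(T\eta)(\partial_r\phi-\mathfrak Ir^{-2})-D'\beta/r=O_{j+1}(r^{-1-a}).
\]
Now apply Theorem \ref{thm:decay} with exponent $a$.
\end{proof}

\section{Energy decay estimates}\label{sec:energy}

\begin{proof}[Proof of Theorem \ref{thm:energy}]
Let $E_T$ be the flux of the $T$-energy. By \eqref{local}, summed over all harmonics, the energy of $T^j\psi_{\geq\ell}$ in $\{r\leq R\}$ is $O(\|f\|_{a,N}^2\,\tau^{-2\ell-2a-2j-2})$. So it suffices to consider $E_T$.

Fix one harmonic, and let $\phi$ be its coefficient in $rT^j\psi$. For large $v$ we have
\[
4\partial_v\phi=\int(DT^jf-V\phi)\,du'.
\]
Theorem \ref{thm:decay} gives $|\phi|\leq C_L(x/v)\jb u^{-a}$ for $x\geq X$. Hence $|\partial_v\phi|\leq C_Lv^{-1-\min\{a,1\}/2}$ there. It follows that the radiation field $\Phi(u)=\lim_{v\to\infty}\phi$ exists. Together with \eqref{local}, it also follows that the $T$-energy of this harmonic tends to zero.

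The divergence theorem, summed over the orthogonal harmonics, now gives for $\tau\geq\tau_0$
\[
E_T[T^j\psi_{\geq\ell}](\tau)=\int_\tau^\infty\!\!\int_{\s^2}\Big(|rT^{j+1}\psi_{\geq\ell}|^2\big|_{r=\infty}+|rT^{j+1}\psi_{\geq\ell}|^2\big|_{r=r_+}\Big)\,d\omega\,d\tau'.
\]
The second term is absent for a regular centre. By Theorem \ref{thm:decay}, the first term contributes $O(\|f\|^2_{a,N}\tau^{-2a-2j-1})$, and the second is of lower order. In the setting of Theorem \ref{thm:price},
\[
rT^{j+1}\psi_{\geq\ell}\big|_{r=\infty}=2^{-\ell-1}c_\ell MQ_\ell\,T^{j+2}\tau^{-\ell-1}+o(\tau^{-\ell-j-3}).
\]
Integrating the square gives the stated limit.
\end{proof}

\section{Sharpness of the assumptions}\label{sec:sharp}

\subsection{Stable trapping}

\begin{proof}[Proof of Theorem \ref{thm:well}]
Let $I=[r_1,r_3]$, where $r_1<r_2<r_3$ violate (W). Let $\sigma_L^2$ be the lowest Dirichlet eigenvalue of $H$ on $I$, with normalised eigenfunction $\varphi_L$. Then $\sigma_L^2=\lambda(\min_IW+o(1))$. So, for large $L$, we have $V-\sigma_L^2\geq c\lambda$ on fixed neighbourhoods of the endpoints of $I$.

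By Agmon's estimate, $\varphi_L$ is $O(e^{-cL})$ in $H^1$ on smaller neighbourhoods of the endpoints. Let $\xi$ be a fixed cut-off, supported in the interior of $I$ and equal to $1$ outside those neighbourhoods. Then $\|(H-\sigma_L^2)\xi\varphi_L\|_{L^2}\lesssim e^{-cL}$.

Let $\phi_L$ be the solution with data $(\xi\varphi_L,-\ii\sigma_L\xi\varphi_L)$ at $t=0$. Duhamel's formula gives
\[
\|\phi_L(t)-e^{-\ii\sigma_Lt}\xi\varphi_L\|_{L^2}\lesssim t^2e^{-cL}.
\]
Hence $\|\phi_L(t)\|_{L^2(I)}\geq1/2$ for $t\leq e^{cL/4}$, provided $L\geq L_0\geq\ell$ with $L_0$ large. Put
\[
\psi=r^{-1}\sum_{L\geq L_0}e^{-\sqrt L}\,\phi_LY_{L0}.
\]
Every $C^k$ norm of the data of $\phi_LY_{L0}$ grows at most polynomially in $L$. So the data of $\psi$ are smooth and compactly supported. Given a large $t$, take $L=\lceil4c^{-1}\log t\rceil$. The lower bound follows by orthogonality. The equivalence follows from this bound and Theorem \ref{thm:price}.
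\end{proof}

\subsection{Echoes from infinity}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
We may assume that $\Theta\leq\jb r^{1/2}$. Let $r_0(x)$ be the Schwarzschild radius of mass $M$ as a function of $x$. Fix a non-zero $\eta\in C_c^\infty((0,1))$, and define
\[
r(x)=r_0(x)+\sum_{k\geq1}\epsilon(\rho_k)\,\eta(x-\rho_k),\qquad\epsilon(\rho)=\Theta(\rho/2)\,\rho^{-n-2}.
\]
The points $\rho_k$ are large and widely separated, and will be chosen inductively. We regard $D=dr/dx$ as a function of $r$. The stated bounds on $D$ hold by construction. On the bumps we have $|D'|\lesssim r^{-3/2}$, so $W$ is decreasing there and (W) holds.

Let $L=\ell$, and fix a non-zero, non-negative $F\in C_c^\infty((0,1)^2)$. Let $\phi$ be the forward solution of $(T^2+H)\phi=F$. For $t\geq1$ it is a solution with compactly supported data. Put
\[
m(t)=\iint F(t-s,x)\,T^j\phi(s,x)\,dx\,ds.
\]
It suffices to make $t^{n+3}m(t)$ unbounded.

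Suppose that $k-1$ bumps have been placed, and let $\phi$ and $m$ refer to that metric. It is Schwarzschild for large $r$, so Theorem \ref{thm:price} applies. It gives $m(t)=O(t^{-n-3})$. It also shows that the radiation field $\Phi$ of $\phi$ is bounded and not identically zero, since $w_\ell>0$ and $F\geq0$.

Add one more bump at $x=\rho$, and let $\phi^\rho$ and $m^\rho$ be the new quantities. Since $V=\lambda r'/r^2+r''/r$, the potential changes by
\[
\delta V(y)=\epsilon(\rho)\,\rho^{-1}\big(\eta''(y-\rho)+o(1)\big)\qquad(\rho\to\infty).
\]
This change is supported in $[\rho,\rho+1]$. By Duhamel's formula and the symmetry of the Green function,
\[
m^\rho(t)-m(t)=-\iint T^j\phi(t-s,y)\,\delta V(y)\,\phi^\rho(s,y)\,dy\,ds.
\]
Take $t=2\rho+t_0$ with $t_0$ fixed. By finite speed of propagation, $s-\rho$ stays in a bounded interval. On that interval, the energy estimate gives $\phi^\rho-\phi\to0$ uniformly as $\rho\to\infty$. Moreover, $\phi$ and $T^j\phi$ converge to their radiation fields. Therefore
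\[
\frac{\rho}{\epsilon(\rho)}\,(m^\rho-m)(2\rho+t_0)\to-\int\eta''(z)\,(T^j\Phi*\Phi)(t_0-2z)\,dz.
\]
The Laplace transform of the right-hand side in $t_0$ is a product of non-zero holomorphic functions. So the limit is non-zero for some $t_0$. For that $t_0$ and large $\rho$,
\[
\rho^{n+3}|m^\rho(2\rho+t_0)|\geq c\,\Theta(\rho/2)-C\to\infty.
\]
Choose $\rho_k$ so large that $t_k^{n+3}|m^{\rho_k}(t_k)|\geq k$, where $t_k=2\rho_k+t_0$. Place all later bumps beyond $x=t_k+2$, so that they do not influence the solution up to time $t_k$. The limiting metric has the required property.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{AAG1} Y. Angelopoulos, S. Aretakis and D. Gajic, \emph{A vector field approach to almost-sharp decay for the wave equation on spherically symmetric, stationary spacetimes}, Ann. PDE 4 (2018), Paper 15.
\bibitem{AAG2} Y. Angelopoulos, S. Aretakis and D. Gajic, \emph{Late-time asymptotics for the wave equation on spherically symmetric, stationary spacetimes}, Adv. Math. 323 (2018), 529--621.
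\bibitem{AAG3} Y. Angelopoulos, S. Aretakis and D. Gajic, \emph{Price's law and precise late-time asymptotics for subextremal Reissner--Nordstr\"om black holes}, arXiv:2102.11888.
\bibitem{Are} S. Aretakis, \emph{Late-time asymptotics for scalar perturbations from hypersurfaces with a static end}, arXiv:2611.37146.
\bibitem{CLSY} E. S. C. Ching, P. T. Leung, W. M. Suen and K. Young, \emph{Wave propagation in gravitational systems: late time behavior}, Phys. Rev. D 52 (1995).
\bibitem{Chr} H. Christianson, \emph{High-frequency resolvent estimates on asymptotically Euclidean warped products}, arXiv:1303.6172.
\bibitem{Dat} K. Datchev, \emph{Quantitative limiting absorption principle in the semiclassical limit}, Geom. Funct. Anal. 24 (2014).
\bibitem{Dei} P. Deift, \emph{Applications of a commutation formula}, Duke Math. J. 45 (1978).
\bibitem{DSS} R. Donninger, W. Schlag and A. Soffer, \emph{A proof of Price's law on Schwarzschild black hole manifolds for all angular momenta}, arXiv:0908.4292.
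\bibitem{GK} D. Gajic and L. Kehrberger, \emph{Linear and nonlinear late-time tails on dynamical black hole spacetimes via time integrals}, arXiv:2511.23242.
\bibitem{Hin} P. Hintz, \emph{A sharp version of Price's law for wave decay on asymptotically flat spacetimes}, Comm. Math. Phys. 389 (2022), 491--542.
\bibitem{HS} G. Holzegel and J. Smulevici, \emph{Quasimodes and a lower bound on the uniform energy decay rate for Kerr--AdS spacetimes}, Anal. PDE 7 (2014).
\bibitem{John} F. John, \emph{Blow-up of solutions of nonlinear wave equations in three space dimensions}, Manuscripta Math. 28 (1979).
\bibitem{Keir} J. Keir, \emph{Slowly decaying waves on spherically symmetric spacetimes and an instability of ultracompact neutron stars}, arXiv:1404.7036.
\bibitem{Kla} S. Klainerman, \emph{Uniform decay estimates and the Lorentz invariance of the classical wave equation}, Comm. Pure Appl. Math. 38 (1985).
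\bibitem{Lea} E. W. Leaver, \emph{Spectral decomposition of the perturbation response of the Schwarzschild geometry}, Phys. Rev. D 34 (1986).
\bibitem{LO} J. Luk and S.-J. Oh, \emph{Late time tail of waves on dynamic asymptotically flat spacetimes of odd space dimensions}, arXiv:2404.02220.
\bibitem{MTT} J. Metcalfe, D. Tataru and M. Tohaneanu, \emph{Price's law on nonstationary space-times}, Adv. Math. 230 (2012), 995--1028.
\bibitem{MW} K. Morgan and J. Wunsch, \emph{Generalized Price's law on fractional-order asymptotically flat stationary spacetimes}, arXiv:2105.02305.
\bibitem{Pri} R. H. Price, \emph{Nonspherical perturbations of relativistic gravitational collapse. I}, Phys. Rev. D 5 (1972), 2419--2438.
\bibitem{Tat} D. Tataru, \emph{Local decay of waves on asymptotically flat stationary space-times}, Amer. J. Math. 135 (2013), 361--401.
\bibitem{Vod} G. Vodev, \emph{Semi-classical resolvent estimates and regions free of resonances}, Math. Nachr. 287 (2014).
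\bibitem{Yaf} D. R. Yafaev, \emph{Mathematical Scattering Theory: Analytic Theory}, American Mathematical Society, 2010.
\end{thebibliography}

\end{document}
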